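# The elliptic spin Ruijsenaars–Schneider system: no algebraic symplectic form, and a bi-Hamiltonian quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krichever and Zabrodin introduced the elliptic spin Ruijsenaars–Schneider system in 1995 and left its Hamiltonian formulation open. We prove that, with at least three particles and at least two spin components, its flow preserves no symplectic form that is rational in the spins and meromorphic in the relative positions. We also prove that its collective dynamics is bi-Hamiltonian and Liouville integrable, and coincides with the elliptic spin Calogero–Moser dynamics.

## 1. Introduction

Let $E=\mathbb C/\Lambda$ be an elliptic curve with origin $o$ and Weierstrass functions $\sigma,\zeta,\wp$. Fix $\eta\notin\Lambda$ and put $V(x)=\zeta(x)-\zeta(x+\eta)$. The system of [KZ] has positions $x\in\mathbb C^N$ and spins $a\in\mathrm{Mat}_{N\times\ell}$, $b\in\mathrm{Mat}_{\ell\times N}$. With $x_{ij}=x_i-x_j$, it reads
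$$\dot x_i=f_{ii},\qquad \dot a=Wa,\qquad \dot b=-bW,\qquad f=ab,\quad W_{ij}=(1-\delta_{ij})V(x_{ij})f_{ij}.\tag{1}$$
We require $x_{ij},\,x_{ij}+\eta\notin\Lambda$ for $i\ne j$. The spins are taken modulo $(a,b)\mapsto(ta,bt^{-1})$, with $t$ in the diagonal torus $T$. Normalizing the row sums of $a$ to be $1$ gives a vector field $v$ on a phase space $M$ of dimension $2N\ell$.

The *collective variables* $(x,f)$, taken modulo conjugation by $T$, obey the closed system
$$\dot x_i=f_{ii},\qquad \dot f=[W,f].\tag{2}$$

### Previous results

Hamiltonian structures for (1) are known in the rational degeneration [AF] and in the trigonometric one [CF, AO, FFM]. The degeneration $V=\coth$ of (2) is the Braden–Hone system [BH]. Building on [Li], Fehér [Fe] identified it with a spin Sutherland system and proved that it is bi-Hamiltonian.

In the elliptic case, Krichever [Kr] constructed a 2-form in spectral coordinates after reduction by spin rotations. As Soloviev [So] explains, this form is to be restricted to leaves on which the zeros of the determinant of the Lax matrix are fixed. He computed it explicitly for $N=2$.

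In 2026, Arutyunov and Hardi [AH] found a Poisson structure for a *deformation* of (1) by dynamical inhomogeneities, and [AHP] rederived it by reduction. These brackets become singular when the deformation is removed. The brackets of the gauge-fixed $f_{ij}$ have a limit, but [AH, Appendix B] reports that it violates the Jacobi identity. The question for the original system (1) thus remained open.

### New results

Call a tensor field on $M$ *admissible* if it satisfies two conditions:

- its components are rational functions of the spins, with coefficients meromorphic on $\mathbb C^N$;
- it is invariant under $x\mapsto x+(\lambda,\dots,\lambda)$ for all $\lambda\in\Lambda$.

Thus arbitrary meromorphic functions of the differences $x_{ij}$ are allowed, elliptic or not. The brackets of [AF, CF] have this form.

**Theorem 1.** *Let $N\ge3$ and $\ell\ge2$, and let $E$ and $\eta$ be arbitrary. Every admissible closed 2-form on $M$ preserved by (1) is degenerate. Consequently (1) is not Hamiltonian for any admissible, generically nondegenerate Poisson bracket, whatever the Hamiltonian.*

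Some global hypothesis is necessary, since invariant symplectic forms always exist in a flow box. The theorem does not address degenerate brackets or forms transcendental in the spins. Neither bound can be lowered: $\ell=1$ is the Hamiltonian spinless model, and §9 gives an invariant symplectic form for $N=\ell=2$.

For the positive result, let $f$ be an arbitrary $N\times N$ matrix. With the convention $\zeta(x_{ii})=0$, put
$$\Xi_{ij,pq}=\zeta(x_{ip})+\zeta(x_{jq})+\zeta(x_{pj}+\eta)-\zeta(x_{iq}+\eta).$$
Define two brackets, in both of which the $x_i$ commute:
$$\begin{aligned}
\{x_i,f_{pq}\}_2&=\delta_{ip}f_{pq},&\{f_{ij},f_{pq}\}_2&=\Xi_{ij,pq}\,f_{iq}f_{pj},\\
\{x_i,f_{pq}\}_1&=\delta_{ip}\delta_{pq},&\{f_{ij},f_{pq}\}_1&=\Xi_{ij,pq}\,(\delta_{iq}f_{pj}+f_{iq}\delta_{pj}).
\end{aligned}\tag{3}$$
Let $H_s(z)=\frac1s\operatorname{tr}L(z)^s$, where $L$ is the Lax matrix (4) below.

**Theorem 2.**

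(a) *On $T$-invariant functions of $(x,f)$, the brackets (3) are compatible Poisson brackets.*

(b) *The $H_s(z)$ commute for both brackets, and $\{\cdot,H_s(z)\}_2=\{\cdot,H_{s+1}(z)\}_1$. For $s=1$ this is the flow (2).*

(c) *The change of variables of §2 turns (2) into the elliptic spin Calogero–Moser system, and $\{\,,\}_1$ into its standard bracket.*

(d) *The bracket $\{\,,\}_2$ restricts to the locus $\operatorname{rank}f\le r$. For $N\ge3$ and $2\le r\le N$, its generic rank there is $2Nr-r(r+1)+2$, and the $H_s(z)$ form a Liouville integrable system.*

Up to conventions, $\{\,,\}_2$ is the restriction to $T$-invariants of the limiting bracket of [AH]. So the failure of the Jacobi identity found there disappears on these functions.

The obstruction behind Theorem 1 is a variant of the Donagi–Markman cubic condition [DM]. The spectral curve carries two divisors $P^+$ and $P^-$. The angle directions are dual to $H^0(K+P^+)$, while the deformations of the curve form $H^0(K+P^-)$. A symplectic form would match these two spaces compatibly with the variation of periods. We show that this is impossible.

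## 2. The Lax matrix

Put $\Phi(x,z)=\sigma(x+z)/(\sigma(x)\sigma(z))$ and $\Phi'=\partial_x\Phi$. Set $S_{ii}=0$ and $S_{ij}=f_{ij}/\Phi(x_{ij},\eta)$ for $i\ne j$. Define
$$L_{ii}(z)=f_{ii},\quad L_{ij}(z)=S_{ij}\Phi(x_{ij},z),\qquad W_{ii}(z)=0,\quad W_{ij}(z)=-S_{ij}\Phi'(x_{ij},z).\tag{4}$$
Then $L(\eta)=f$ and $W(\eta)=W$. Suppressing $z$, we have the standard identities
$$\Phi(x)\Phi'(y)-\Phi'(x)\Phi(y)=(\wp(x)-\wp(y))\Phi(x+y),\qquad \Phi(x)\Phi(-x)=\wp(z)-\wp(x).$$
Given $\dot x_i=f_{ii}$, they show that $\dot L(z)=[W(z),L(z)]$ is equivalent to
$$\ddot x_i=\sum_{p\ne i}S_{ip}S_{pi}\wp'(x_{ip}),\qquad \dot S_{ij}=\sum_{p\ne i,j}S_{ip}S_{pj}\big(\wp(x_{ip})-\wp(x_{pj})\big).$$
These are the spin Calogero–Moser equations [KBBT]. They do not involve $z$, so they are equivalent to (2), which is the case $z=\eta$.

Write $\zeta(z+\lambda)=\zeta(z)+\lambda^*$ and $G_\lambda=\exp(\lambda^*\operatorname{diag}x)$. Then $L(z+\lambda)=G_\lambda L(z)G_\lambda^{-1}$. Thus $L$ is a map $\mathcal V_x\to\mathcal V_x(o)$, where $\mathcal V_x$ is the sum of degree zero line bundles with multipliers $G_\lambda$. Every such map has the form (4).

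The Lax equation also holds with $W(z)$ replaced by
$$U(z)=W(z)+\big(\zeta(z-\eta)+\zeta(\eta)\big)L(z).$$
Both summands are regular at $z=0$, and
$$U(z+\lambda)=G_\lambda U(z)G_\lambda^{-1}+\dot G_\lambda G_\lambda^{-1}.\tag{5}$$
So $U$ has poles only on $\eta+\Lambda$.

## 3. Spectral curves

In §§3–7 we assume $N\ge3$ and $\ell\ge2$. Put
$$r=\min(N,\ell),\qquad m=N-r,\qquad n=Nr-\tfrac12r(r-1),\qquad D_j=j\,o-\max(j-r,0)\,\eta .$$
The divisor $D_j$ on $E$ has degree $\min(j,r)$. Since $\operatorname{rank}L(\eta)\le r$, the conserved polynomial $\det(k-L(z))$ belongs to the $n$-dimensional affine space
$$B=\Big\{F=k^N+\sum_{j=1}^Nc_j(z)k^{N-j}\ :\ c_j\in H^0(D_j)\Big\}.$$

Let $\Sigma$ be the total space of $\mathcal O_E(o)$, blown up at $(z,k)=(\eta,0)$ if $m\ge1$. Near $o$, the regular fibre coordinate is $zk$. After removing $m$ times the exceptional curve, $\bigoplus_{j=0}^NH^0(D_j)k^{N-j}$ is a linear system on $\Sigma$.

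**Lemma 3.** *This system is base-point-free and maps $\Sigma$ birationally to its image. The differential of the map has rank at least $1$ everywhere, and rank $2$ outside a finite set.*

*Proof.* Off the zero section and the exceptional curve, the section $k^N$ does not vanish. There the ratios $k^{-1}$, $\wp k^{-2}$ and $(\wp'-\wp'(\eta))k^{-3}$ define a birational immersion.

The systems $|D_N|$ and $|D_{N-1}|$ have degree at least $2$, so they are base-point-free. Along the zero section, $c_{N-1}k$ therefore separates the normal direction, and $c_N$ separates the tangent direction outside a finite set.

On the exceptional curve the system cuts out all forms of degree $m$, and its member $k^{m+1}$ vanishes to first order along that curve. ∎

By Bertini's theorem, $F$ in a dense open set $B^\circ\subset B$ defines a smooth connected curve $C\subset\Sigma$. The projection $\pi:C\to E$ has degree $N$. After shrinking $B^\circ$,
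$$\pi^*o=P^\infty,\qquad \pi^*\eta=P^++Z,\qquad \operatorname{div}k=P^-+Z-P^\infty .$$
Here $\deg P^\pm=r$, and $Z$ consists of the $m$ points on the exceptional curve. These four divisors are reduced, mutually disjoint, and disjoint from the ramification divisor $R=\operatorname{div}(dz)$. We treat $R$ as a finite subscheme of $C$. At its points $k$ is a local coordinate.

Let $K$ be the canonical class. The differential $\varpi=dz/F_k$ has divisor $(N-1)P^\infty-(m-1)Z$. Hence $C$ has genus $g=n-r+1\ge4$. Moreover,
$$\pi_*K=\bigoplus_{j=0}^{N-1}\mathcal O(D_j)\,k^{N-1-j}\varpi,\tag{6}$$
because the right side is contained in the left and both have degree $g-1$.

**Lemma 4.** (i) *$C$ is not hyperelliptic, and $h^0(P^+)=1$.*

(ii) *If $N\ge4$, then $|K-P^+|$ is base-point-free and $h^0(K-P^+-P^-)\le h^0(K-P^+)-2$.*

(iii) *If $N\ge4$, no effective divisor of degree $3$ containing $P^-$ moves in a pencil.*

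*Proof.* (i) For $N\ge4$, ratios of the differentials (6) generate $k,\wp,\wp'$, so the canonical map is birational. For $N=3$ they include $k$, which has odd degree. In both cases $C$ is not hyperelliptic.

The values of $k$ on $P^+$ are distinct and nonzero. So the differentials $k^{N-1-j}\varpi$, $0\le j<r$, have independent restrictions to $P^+$. Riemann–Roch gives $h^0(P^+)=1$.

(ii) Put $D'=(N-1)o-\max(1,m-1)\eta$, of degree $\min(N-2,r)\ge2$. The differentials $e\varpi$, $e\in H^0(D')$, lie in $H^0(K-P^+)$. They have no common zero off $\pi^{-1}(\eta)$, and none on $Z$ if $m\ge2$. If $m=1$, then $F(k,\eta)\varpi/k$ vanishes on $P^+$ but not on $Z$. If $e\in H^0(3o-\eta)$ has a simple zero at $\eta$, then $ek^{N-4}\varpi$ has simple zeros on $P^+$. So there are no base points.

The points of $P^-$ project to $r$ distinct points forming a member of $|D_N|$. Either $\deg D'<r$, or $D'=D_{N-1}$ has degree $r$ and is not equivalent to $D_N$. So no nonzero $e\varpi$ with $e\in H^0(D')$ vanishes on $P^-$. This proves the inequality.

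(iii) Only $r\le3$ matters. If $r=3$, the same argument shows that the three-dimensional space $H^0(D_{N-1})\varpi$ restricts injectively to $P^-$. Hence $h^0(P^-)=1$.

If $r=2$, then $h^0(P^-)=1$ by (i), and we must show that $|K-P^-|$ is base-point-free. The differential $k^{N-1}\varpi$ vanishes only on $P^-+Z$. For general $e\in H^0(D_{N-2})$, the differential $ek\varpi$ has simple zeros on $P^-$ and no zero on $Z$. ∎

## 4. Linearization

We give an algebraic version of the linearization in [KZ]. The matrix $Q=ba$ is conserved. Let $\mathcal B$ be the variety of pairs $(F,Q)$, where $F\in B^\circ$ and $Q\in\mathrm{Mat}_\ell$ has rank $r$ and nonzero eigenvalues $k(P)$, $P\in P^+$. The projection $\mathcal B\to B^\circ$ is a submersion.

Let $\mathcal J\to\mathcal B$ parametrize line bundles $\mathcal F$ of degree $g-1$ on $C$ together with *framings*
$$\ker(Q-k(P))\xrightarrow{\ \sim\ }\mathcal F|_P,\qquad P\in P^+ .$$
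Its fibres are torsors under the generalized Jacobian $J$ of $(C,P^+)$, an extension of $\operatorname{Jac}C$ by $(\mathbb C^*)^{r-1}$. Put
$$A^\pm=H^0(K+P^\pm),\qquad \dim A^\pm=n .$$
Then $(\operatorname{Lie}J)^*=A^+$ and $H_1(J,\mathbb Z)=H_1(C\setminus P^+,\mathbb Z)$.

The group $\Gamma=S_N\ltimes\Lambda^N$ acts freely and properly discontinuously on $M$, preserving $v$. Let $M^\circ\subset M$ be the open set where $(F,Q)\in\mathcal B$.

**Lemma 5.** *$M^\circ/\Gamma$ is a dense Zariski open subset of $\mathcal J$. On each fibre, $v$ is translation-invariant. Up to an overall sign, it is the functional*
$$\theta\mapsto\sum_{P\in P^+}\operatorname{Res}_P\,k\big(\zeta(z-\eta)+\zeta(\eta)\big)\theta,\qquad\theta\in A^+.\tag{7}$$

*Proof.* We use the spectral correspondence [BNR]: on a smooth spectral curve, line bundles $\mathcal F$ correspond to pairs $(\mathcal V,L)=(\pi_*\mathcal F,k)$.

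It extends across the blown-up point. Indeed, near $\eta$ split off the summand of $\mathcal V_x$ belonging to the $m$ small eigenvalues. Since $\operatorname{rank}f=r$, the matrix $L/(z-\eta)$ is holomorphic on this summand. Its eigenvalues at $\eta$ are the distinct slopes given by $Z$.

Since $fa=aQ$, the matrix $a$ provides framings. Conversely, suppose $\pi_*\mathcal F\cong\mathcal V_x$ with $x$ allowed, and put $f=L(\eta)$. The framings define $a$ on $\operatorname{im}Q$, and $a$ vanishes on $\ker Q$. Then $ab=f$ and $ba=Q$ determine $b$. The ambiguity in these choices is exactly $\Gamma$ and $T$. Both constructions are algebraic in families.

We check that this open subset of the irreducible variety $\mathcal J$ is nonempty. By (6), $h^0(K\otimes\pi^*\xi)=g-1$ for nontrivial $\xi\in\operatorname{Pic}^0E$, so $\pi^*\xi$ is nontrivial. Hence the theta divisor meets its translate by $\pi^*(\eta-o)$ in codimension two. By Kleiman's transversality theorem, for general $\mathcal F$ the curve $\mathcal F\otimes\pi^*\operatorname{Pic}^0E$ avoids this intersection and is transverse to the theta divisor.

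For such $\mathcal F$, the bundle $\pi_*\mathcal F$ has degree zero and no sections, so it is semistable. The intersection with the theta divisor lists the duals of its Jordan–Hölder factors. These factors are therefore distinct, and no two differ by $\eta$. Thus $\pi_*\mathcal F\cong\mathcal V_x$ with $x$ allowed. No row of $a$ vanishes, since $\det L\not\equiv0$. After a general $GL_\ell$ rotation, the row sums can be normalized.

Finally, solve $\dot Y=UY$ with $Y|_{t=0}=1$. By (5), $Y$ identifies the pairs $(\mathcal V_x,L)$ at times $0$ and $t$, away from $\eta$. Near $\eta$,
$$Y=Y_0\exp\!\big(t(\zeta(z-\eta)+\zeta(\eta))L|_{t=0}\big),\qquad \dot Y_0=W(z)Y_0 .$$
Here $Y_0$ is holomorphic and invertible, and $a(t)=Y_0(\eta)a(0)$. So the framed line bundle is twisted by the transition function $\exp\big(tk(\zeta(z-\eta)+\zeta(\eta))\big)$ around $\pi^{-1}(\eta)$. This function is regular on $Z$, which gives (7). ∎

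## 5. Periods and syzygies

A variation $\delta F$ gives, at fixed $z$, the differential
$$\alpha=\delta(\log k)\,dz=-\delta F\,\varpi/k .$$
It has at most simple poles, all on $P^-$. The map $\delta F\mapsto\alpha$ is injective, so by dimension it identifies $T_FB$ with $A^-$.

Put $\nu=dk/k$, which generates $K$ along $R$. For a quadratic differential $q$ regular near $R$, write
$$q\equiv0\quad\text{if}\quad q|_R=\beta\nu|_R\ \text{ for some }\beta\in H^0(K).$$
Since $h^0(P^+)=1$,
$$\theta\in A^+,\quad\theta|_R=0\quad\Longrightarrow\quad\theta\in\mathbb C\,dz.\tag{8}$$

The next lemma is a form of Rauch's variational formula.

**Lemma 6.** *Let $\theta_j\in A^+$ be holomorphic families over a ball in $\mathcal B$. Let $\tau_j$ be tangent vectors at a point, with images $\alpha_j\in A^-$. If $\sum_j\partial_{\tau_j}\oint\theta_j=0$ for every cycle in $C\setminus P^+$, then $\sum_j\alpha_j\theta_j\equiv0$.*

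*Proof.* Differentiate at fixed $z$. The differential $\sum\partial_{\tau_j}\theta_j$ is regular off $R\cup P^+$. Its poles on $P^+$ are at most simple, because these points stay over $\eta$. All its periods and residues vanish, so it equals $dh$ with $h$ meromorphic and regular off $R$.

Near a point of $R$, write $\theta_j=dy_j$ with $y_j$ holomorphic in $k$ and the parameters. Up to a holomorphic function,
$$h=\sum_j\frac{dy_j}{dk}\,\partial_{\tau_j}k=\frac{\sum_j\alpha_j\theta_j}{\nu\,dz}.$$
Take $\beta=h\,dz$. ∎

We use two theorems of Green [G, Theorems 3.c.1 and 4.e.1]. For the first, see also [NP].

**The $K_{p,1}$ theorem.** Let a base-point-free line bundle with $n$ sections map a smooth curve birationally onto a curve of degree greater than $n$ in $\mathbb P^{n-1}$. Then its Koszul groups $K_{n-1,1}$ and $K_{n-2,1}$ vanish. Also $K_{n-3,1}=0$, unless the image lies on a surface of minimal degree.

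**The $H^0$ lemma.** Let $\mathcal L,\mathcal M$ be line bundles on a smooth curve, with $\mathcal L$ base-point-free. If $h^1(\mathcal M\otimes\mathcal L^{-1})\le h^0(\mathcal L)-2$, then $H^0(\mathcal L)\otimes H^0(\mathcal M)\to H^0(\mathcal L\otimes\mathcal M)$ is surjective.

For an alternating form $\beta$ on $A^-$ with values in $H^0(s(K+P^-))$, put
$$\partial\beta(\alpha_0,\dots,\alpha_p)=\sum_i(-1)^i\alpha_i\,\beta(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_p).$$
This is the Koszul complex of $K+P^-$. Its cohomology at $\operatorname{Hom}(\wedge^pA^-,A^-)$ is $K_{n-p,1}$.

**Lemma 7.** *Let $p=1$, or let $p=2$ and $N\ge4$. If $\beta:\wedge^pA^-\to H^0(K)$ is linear and $\partial\beta$ vanishes on $R$, then*
$$\beta=\varepsilon\,dz+\partial\xi$$
*for scalar alternating forms $\varepsilon$ and $\xi$ of degrees $p$ and $p-1$.*

*Proof.* The bundle $K+P^-$ is base-point-free and has degree $n+g-1>n$. It defines a birational map by Lemma 4(i). So $K_{n-1,1}=K_{n-2,1}=0$.

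If $N\ge4$, then $n\ge7$, so a surface of minimal degree in $\mathbb P^{n-1}$ is a rational normal scroll, possibly a cone. Suppose that the image of $C$ lies on one. The rulings cut out a pencil of some degree $d$, whose general member $D$ satisfies $h^0(K+P^--D)\ge n-2$. By Riemann–Roch,
$$h^0(D-P^-)\ge d-2\ge\deg(D-P^-).$$
Since $C$ is not hyperelliptic, $d\ge3$, and every divisor of degree $e\ge2$ has $h^0\le e-1$. Hence $d=3$ and $D-P^-$ is equivalent to an effective divisor. This contradicts Lemma 4(iii). So $K_{n-3,1}=0$ when $N\ge4$.

Now $\partial\beta/dz$ is an $A^-$-valued cocycle of degree $p+1$, so it equals some $\partial\varepsilon$. Then $\beta-\varepsilon\,dz$ is a cocycle of degree $p$, so it equals some $\partial\xi$. ∎

**Corollary 8.** *If $\theta\in A^+$ and $\alpha\theta\equiv0$ for all $\alpha\in A^-$, then $\theta\in\mathbb C\,dz$. In particular, a holomorphic family $\theta\in A^+$ with constant periods is a multiple of $dz$.*

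*Proof.* Choose a linear $\beta$ with $\alpha\theta=\beta(\alpha)\nu$ on $R$. Then $\partial\beta|_R=0$. By Lemma 7, $\beta(\alpha)=\varepsilon(\alpha)dz+\xi\alpha$ with $\xi$ constant. Some $\alpha$ has a pole, so $\xi=0$. Hence $\theta|_R=0$, and (8) applies. The last assertion follows from Lemma 6. ∎

**Proposition 9.** *Let $N\ge4$. If a linear map $\varphi:A^-\to A^+$ satisfies*
$$\alpha\,\varphi(\alpha')-\alpha'\varphi(\alpha)\equiv0\qquad\text{for all }\alpha,\alpha'\in A^-,\tag{9}$$
*then its image lies in $\mathbb C\,dz$.*

*Proof.* Write the left side as $\beta(\alpha,\alpha')\nu$ on $R$, with $\beta$ bilinear and alternating. Since $\partial^2=0$, we have $\partial\beta|_R=0$. Lemma 7 gives $\beta=\varepsilon\,dz+\partial\xi$. Hence $\partial(\varphi-\xi\nu)=0$ on $R$. Some element of $A^-$ vanishes nowhere on $R$, so there is $c\in\mathcal O_R$ with
$$\varphi(\alpha)=c\,\alpha+\xi(\alpha)\,\nu\quad\text{on }R.\tag{10}$$
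We show that $\xi=0$ and $c=0$.

The values of $\partial\xi$ are holomorphic, so $\xi\wedge\operatorname{Res}_P=0$ for each $P\in P^-$. Since $r\ge2$, the functional $\operatorname{Res}_P$ is nonzero on $A^-$. Thus $\xi=\mu_P\operatorname{Res}_P$ for constants $\mu_P$.

Let $\omega\in H^0(K-P^+)$. The differential $\varphi(\alpha)\omega/dz$ has poles only on $R$, so its total residue $\operatorname{Res}_R$ there is zero. The sum of $\omega/dz$ over a fibre of $\pi$ is constant, so its sums over $P^\infty$ and over $Z$ agree. The residue theorem therefore gives
$$\operatorname{Res}_R(\nu\omega/dz)=-\sum_{P\in P^-}(\omega/dz)(P).$$
Combining this with (10), we obtain for $q=\alpha\omega$
$$\operatorname{Res}_R(cq/dz)=\sum_{P\in P^-}\mu_P\operatorname{Res}_P(q/dz).\tag{11}$$
By Lemma 4(ii), the $H^0$ lemma applies to $\mathcal L=K-P^+$ and $\mathcal M=K+P^-$. So (11) holds for every $q\in H^0(2K+P^--P^+)$.

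Take $q=\theta\,dz$ with $\theta\in H^0(K+P^--P^+)$. The left side of (11) vanishes. These $\theta$ form a space of dimension at least $g-1$, and those without poles form a subspace of dimension $g-r$. Their residues therefore run over all vectors in $\mathbb C^r$ with sum zero. It follows that all $\mu_P$ equal one number $\mu$. Then $r\xi=\mu\sum_P\operatorname{Res}_P=0$, so $\xi=0$ and $\mu=0$.

Since $h^0(P^+)=1$, the divisors $P^+$ and $P^-$ are inequivalent. Hence $H^1(K+P^--P^+)=0$, and $q|_R$ can be prescribed arbitrarily. Now (11) gives $c=0$, and (8) finishes the proof. ∎

## 6. The general orbit is Zariski dense in its fibre

"Very general" means outside a countable union of proper analytic subsets.

**Proposition 10.** *For very general $F$, the subgroup $\exp(\mathbb Cv)$ is Zariski dense in $J$.*

*Proof.* Let $J'$ be its closure. We first show that $J'$ maps onto $\operatorname{Jac}C$.

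By Lemma 3, members of $B$ singular at a non-immersive point have codimension at least two. Pairs consisting of an immersive point and a member singular there form an irreducible variety. So, up to codimension two, the singular members form one irreducible hypersurface. By biduality, its general member has a single node. By Picard–Lefschetz theory [Vo], the monodromy on $H_1(C,\mathbb Q)$ is generated by transvections in vanishing cycles, which are conjugate up to sign.

The universal curve is birational to $\Sigma\times\mathbb P^{n-1}$. By the global invariant cycle theorem [Vo], the invariant cohomology is therefore $\pi^*H^1(E,\mathbb Q)$. So the vanishing cycles span the homology of the Prym variety of $\pi$. An invariant subspace is either orthogonal to all vanishing cycles or contains them all. Thus a monodromy-invariant abelian subvariety either lies in $\pi^*\operatorname{Pic}^0E$ or contains the Prym variety.

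The image of $J'$ is monodromy-invariant. Indeed, for each rational subspace of homology, consider the condition that it defines an abelian subvariety tangent to $v$. This is an analytic condition on the universal cover of $B^\circ$. At a very general point it holds only if it holds identically. The collection of such subspaces is then invariant, and so is its smallest member.

On $\theta\in H^0(K)$, the functional (7) is the sum of $k\theta/dz$ over $\pi^{-1}(\eta)$. On $dz$ it equals $\operatorname{tr}f\ne0$, so $v$ is not tangent to the Prym variety. For $\theta=k^{N-2}\varpi$, Lagrange interpolation shows that $\theta$ has trace zero while $k\theta$ has trace $dz$. So $v$ is not tangent to $\pi^*\operatorname{Pic}^0E$. Since the Prym variety has codimension one, $J'$ maps onto $\operatorname{Jac}C$.

If $J'\ne J$, then $J/J'$ is a nontrivial torus, so $J$ has a nontrivial character. Composing with the Abel map gives a nonconstant function $y$ on $C$ with divisor supported on $P^+$. There are countably many possible divisors, and $F$ is very general. So this divisor remains principal for all nearby $F$. Then $dy/y$ is a family in $A^+$ with constant periods and a nonzero residue, contradicting Corollary 8. ∎

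## 7. Proof of Theorem 1

Suppose that $\Omega$ is admissible, closed, $v$-invariant and generically nondegenerate.

### Step 1. $\Omega$ is algebraic

Consider solutions for which all rows of $a$ are equal and only the first two columns of $b$ are nonzero. Particles $3,\dots,N$ are at rest, and the first two follow the spinless two-body equations. These conserve $\dot x_1+\dot x_2$ and $\dot x_1\dot x_2/(\wp(x_{12})-\wp(\eta))$. So there is a solution with
$$\dot x_1+\dot x_2=0,\qquad \dot x_{12}^2=\wp(x_{12})-\wp(\eta).$$
Near the collision, time is an even holomorphic function of $x_{12}$. Hence a small closed loop in complex time exchanges $x_1$ and $x_2$.

Flowing around this loop defines a holomorphic map near the initial point. By Lemma 5, the flow on $\mathcal J$ is complete and single-valued, so this map induces the identity modulo $\Gamma$. It is therefore an element of $\Gamma$, necessarily the transposition $(12)$.

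Thus every $v$-invariant meromorphic form is invariant under $(12)$. Applying this to all $\Gamma$-translates of $\Omega$ shows that $\Omega$ is invariant under the normal closure of $(12)$, which is $S_N\ltimes\{\sum\lambda_i=0\}$. By admissibility, it is invariant under
$$\Gamma'=S_N\ltimes\{(\lambda_i):\textstyle\sum\lambda_i\in N\Lambda\}.$$
Write its components in lowest terms in the spins, with one coefficient of each denominator normalized to $1$. All coefficients are then meromorphic functions on an abelian variety, hence rational. So $\Omega$ is a rational form on the finite étale cover $\mathcal J'\to\mathcal J$ that records $\sum x_i$ modulo $N\Lambda$. Here $\sum x_i\in E$ is defined on all of $\mathcal J$ by $\det\pi_*\mathcal F$.

### Step 2. The fibres are isotropic

The polar set and degeneracy divisor of $\Omega$ project to a proper, closed, $v$-invariant subset of $\mathcal J$. By Proposition 10, this subset misses the very general fibre. So it lies over a proper subvariety of $\mathcal B$, which we remove.

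After an étale base change, choose a section of $\mathcal J'$. It makes $\mathcal J$ a family of groups, and multiplication by $N$ lifts to an étale map $\mathcal J\to\mathcal J'$. Pull $\Omega$ back by this map. Over a small ball in $\mathcal B$, we now have a $v$-invariant holomorphic symplectic form on $\mathcal J$ that is algebraic along the fibres.

For translation-invariant vertical fields $\xi,\xi'$, the function $\Omega(\xi,\xi')$ is a first integral. By Proposition 10 and continuity, it is constant on each fibre. So $\Omega$ restricts on each fibre to an invariant form $\Omega_0\in\wedge^2A^+$.

Since $d\Omega=0$, the periods of $\Omega_0$ do not depend on the base point. Its contraction with any lattice vector is thus a family in $A^+$ with constant periods. By Corollary 8, this contraction is a multiple of $dz$. The lattice spans $\operatorname{Lie}J$, so the alternating form $\Omega_0$ has rank at most one. Hence $\Omega_0=0$.

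### Step 3. The period relation

For a tangent vector $\tau$ to the base, define $\varphi(\tau)\in A^+$ by $\varphi(\tau)(\xi)=\Omega(\tilde\tau,\xi)$, where $\tilde\tau$ is any lift. By isotropy, this is independent of the lift and invariant under the flow. So it is constant on fibres. Since $\Omega$ is nondegenerate, **$\varphi$ is surjective**.

For every cycle, $\tau\mapsto\oint\varphi(\tau)$ is a closed 1-form on the base, being a fibre integral of $\Omega$. Apply Lemma 6 to commuting coordinate fields. This gives
$$\alpha\,\varphi(\tau')-\alpha'\varphi(\tau)\equiv0,$$
where $\alpha,\alpha'\in A^-$ are the images of $\tau,\tau'$. By Corollary 8,
$$\alpha'|_R=0\quad\Longrightarrow\quad\varphi(\tau')\in\mathbb C\,dz.\tag{12}$$
Thus $\varphi$ induces a surjection $A^-\to A^+/\mathbb C\,dz$, of rank $n-1$. Every linear lift of it to $A^+$ satisfies (9).

### Step 4. The contradiction

**Case $N\ge4$.** Proposition 9 says that this surjection is zero, which is absurd.

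**Case $N=r=3$.** Here $Z=0$, so both $dz$ and $dz/k$ belong to $A^-$ and vanish on $R$. By (12), the rank is at most $n-2$, a contradiction.

**Case $N=3$, $r=2$.** Write
$$F=\chi(k)+(s_1k+s_2)(\wp(z)-\wp(\eta))+s_3(\wp'(z)-\wp'(\eta)),\qquad \chi=k(k-\kappa_1)(k-\kappa_2),$$
with general parameters. On $R$, the equations $F=F_k=0$ give
$$\wp(z)-\wp(\eta)=u(k):=-\frac{\chi'(k)}{s_1},\qquad \wp'(z)-\wp'(\eta)=w(k):=-\frac{\chi(k)+(s_1k+s_2)u(k)}{s_3}.$$
So $k$ generates the six-dimensional algebra $\mathcal O_R$. Let $\mathcal P_d$ denote the polynomials in $k$ of degree at most $d$. Then $\mathcal P_5$ injects into $\mathcal O_R$, and $H^0(K)|_R=\mathcal P_2\varpi$ by (6).

A tangent vector $\tau$ gives $\alpha|_R=-q\varpi/k$, where
$$q=\delta\chi+(k\,\delta s_1+\delta s_2)u+w\,\delta s_3$$
runs over all of $\mathcal P_3$. Let $P_1\in P^+$ be the point with $k=\kappa_1$. By (12), the quantities
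$$\psi(q)=(\varphi(\tau)/dk)|_R,\qquad \rho(q)=\operatorname{Res}_{P_1}\varphi(\tau)$$
depend only on $q$. The period relation becomes $q\psi(\tilde q)-\tilde q\psi(q)\in\mathcal P_2$.

Put $\psi_j=\psi(k^j)-k^j\psi(1)\in\mathcal P_2$. The relations for $(k,k^3)$ and $(k^2,k^3)$ involve only degrees at most $5$. They give
$$\psi_3-k^2\psi_1\in\mathcal P_1,\qquad\psi_3-k\psi_2\in\mathcal P_0 .$$
Hence $\psi_1$, $\psi_2-k\psi_1$ and $\psi_3-k\psi_2$ are constants. Equivalently, $\psi(kq)-k\psi(q)$ is constant for every $q\in\mathcal P_2$.

For $j=0,1$, the residue theorem gives
$$\operatorname{Res}_R\frac{k^j\psi(q)\,dk}{F_k}=-\rho(q)\,e_j,\qquad e_j=\frac{\kappa_1^j}{\chi'(\kappa_1)}-\frac{\kappa_2^j}{\chi'(\kappa_2)} .$$
Also $\operatorname{Res}_R(dk/F_k)=0$, since this differential has no other poles. Therefore $\rho(kq)e_0=\rho(q)e_1$ for $q\in\mathcal P_2$. It follows that
$$\rho(q)=\rho(1)\,q(y)\quad(q\in\mathcal P_3),\qquad y=\frac{e_1}{e_0}=\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2}.$$

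As a 1-form on the base, $\rho$ is closed, because it is a period of $\varphi$ up to the factor $2\pi i$. Surjectivity of $\varphi$ gives $\rho(1)\ne0$. Restrict to a slice on which $Q$, and hence $\chi$ and $y$, are fixed. There
$$\rho=\rho(1)\,s_3u(y)\left[d\Big(\frac{s_1y+s_2}{s_3}\Big)+\frac{\chi(y)}{\chi'(y)}\,\frac{s_1\,ds_3}{s_3^2}\right].$$
We have $y\ne0,\kappa_1,\kappa_2$ and $\chi'(y)=3(y-\kappa_1)(y-\kappa_2)$. So the prefactor is nonzero, and the expression in square brackets is a contact form in $(s_1,s_2,s_3)$. Thus $\rho\wedge d\rho\ne0$, a contradiction.

This proves the first assertion of Theorem 1. The second follows because the inverse of an admissible, generically nondegenerate Poisson tensor is an admissible closed 2-form preserved by every Hamiltonian flow. ∎

## 8. Proof of Theorem 2

Let $e_{ij}$ be the matrix units, and let
$$\varrho(z;x)=\zeta(z)\sum_ie_{ii}\otimes e_{ii}+\sum_{i\ne j}\Phi(x_{ij},z)\,e_{ij}\otimes e_{ji}$$
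be Felder's elliptic $r$-matrix [Fl, EV]. It commutes with the diagonal action of $T$ and satisfies $\varrho_{21}(-z)=-\varrho_{12}(z)$. With $\varrho_{pq}$ evaluated at $z_p-z_q$, it obeys
$$[\varrho_{12},\varrho_{13}]+[\varrho_{12},\varrho_{23}]+[\varrho_{13},\varrho_{23}]+\sum_i\big(e_{ii}^{(3)}\partial_{x_i}\varrho_{12}+\text{cyclic}\big)=0.\tag{13}$$

**(a)** We use a dynamical Poisson groupoid bracket [EV], in a form analogous to the small elliptic quantum group of [TV]. On the space with coordinates $x_i,y_i,t_{ij}$, put $L_{ij}(z)=t_{ij}\sigma(z+x_i-y_j)/\sigma(z)$. Let the $x_i$ and $y_j$ all commute, and require
$$\begin{gathered}\{x_i,L\}=e_{ii}L,\qquad\{y_i,L\}=Le_{ii},\\ \{L_1(z),L_2(w)\}=\varrho(z-w;x)L_1(z)L_2(w)-L_1(z)L_2(w)\varrho(z-w;y).\end{gathered}\tag{14}$$

We first check that this defines a bracket. The residue of $\varrho$ is the flip operator, so the last right side is regular at $z=w$. Also
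$$\varrho(z+\lambda)=(G_\lambda\otimes1)\varrho(z)(G_\lambda^{-1}\otimes1)+\lambda^*\sum_ie_{ii}\otimes e_{ii}.$$
The extra term is exactly what the first line of (14) produces from the multipliers of $L_1$. So both sides transform alike in $z$, and likewise in $w$.

Subtract the terms prescribed by the first line of (14). What remains of the $(ij,pq)$ component has the multipliers of $L_{ij}(z)L_{pq}(w)$, with at most simple poles on $\Lambda$ in each variable. Such functions form a one-dimensional space. This determines $\{t_{ij},t_{pq}\}$ independently of $z$ and $w$.

In the Jacobiator of $L_1,L_2,L_3$, the terms with one $\varrho$ on each side cancel. What remains is $\mathcal C(x)L_1L_2L_3-L_1L_2L_3\mathcal C(y)$, where $\mathcal C$ is the left side of (13). So it vanishes. The Jacobi identities involving $x_i$ or $y_i$ follow from the $T$-invariance of $\varrho$.

The commuting functions $x_i-y_i$ generate conjugation by $T$. Reduction at $y=x$ gives a Poisson bracket on $T$-invariant functions, computed by
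$$\{x_i,L\}_2=e_{ii}L,\qquad\{L_1(z),L_2(w)\}_2=[\varrho(z-w),L_1(z)L_2(w)].\tag{15}$$
Here $L$ is the matrix (4). Let $z,w\to\eta$, using
$$\Phi(x,z)=z^{-1}+\zeta(x)+O(z),\qquad\partial_zL_{ij}(\eta)=f_{ij}\big(\zeta(x_{ij}+\eta)-\zeta(\eta)\big).$$
This gives $\{\,,\}_2$ in (3).

As in [Fe], consider the shift $f\mapsto f+c\mathbf 1$, that is, $L\mapsto L+c\mathbf 1$. It commutes with $T$ and transforms $\{\,,\}_2$ into $\{\,,\}_2+c\{\,,\}_1$, where
$$\{x_i,L\}_1=e_{ii},\qquad\{L_1(z),L_2(w)\}_1=[\varrho(z-w),L_1(z)+L_2(w)].\tag{16}$$
The whole pencil is therefore Poisson.

**(b)** By (15) and (16), both vector fields $\{\cdot,H_s(w)\}_2$ and $\{\cdot,H_{s+1}(w)\}_1$ are
$$\dot x_i=(L(w)^s)_{ii},\qquad\dot L(z)=[U_{s,w}(z),L(z)],\qquad U_{s,w}(z)=\operatorname{tr}_2\big(\varrho(z-w)L_2(w)^s\big).$$
The Lax form gives involutivity. For $H_1=\operatorname{tr}f$, formula (3) gives $\dot f=[W-\zeta(\eta)\operatorname{diag}f,\,f]$. This is (2) modulo $T$.

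**(c)** The equations were identified in §2. Since $S=\operatorname{Res}_{z=0}L$, taking residues and diagonal entries in (16) gives
$$\{x_i,f_{jj}\}_1=\delta_{ij},\qquad\{S_{ij},S_{pq}\}_1=\delta_{pj}S_{iq}-\delta_{iq}S_{pj}.$$
The remaining brackets vanish or are infinitesimal $T$-conjugations. This is the standard reduced bracket of $T^*\mathbb C^N\times\mathfrak{gl}_N^*$ at $\operatorname{diag}S=0$.

**(d)** Any function of $(x,f)$ can be expressed through $x$ and $L(w)$, with $w\ne\eta$ general. By (15) at $z=\eta$, every Hamiltonian field then has the form $\dot f=Xf-fX'$. It is therefore tangent to the rank loci.

On the rank $r$ locus, forget the framings in Lemma 5. Modulo $\Gamma$, the general common level set of the $H_s(w)$ is an open subset of $\operatorname{Pic}^{g-1}C$. The matrix $U_{s,w}$ satisfies (5), and its only polar part is $L(w)^s/(z-w)$. The argument of Lemma 5 shows that its flow has velocity
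$$\theta\mapsto\pm\sum_{P\in\pi^{-1}(w)}k(P)^s(\theta/dz)(P),\qquad\theta\in H^0(K).$$
By the Vandermonde determinant, these functionals span $H^0(K)^*$ as $s$ and $w$ vary.

So the Poisson tensor maps the conormal space of the level set onto its tangent space. The level set is therefore Lagrangian in its symplectic leaf. That leaf has dimension $2g=2Nr-r(r+1)+2$. ∎

## 9. Two remarks

**Two particles.** Let $N=\ell=2$ and $2\eta\notin\Lambda$. Put $x=x_{12}$, $p=\frac12(f_{11}-f_{22})$, $s=f_{12}f_{21}$, $D=\wp(x)-\wp(\eta)$ and $e=\wp'(\eta)/(2D)$. Let $f_0$ be the traceless part of $f$. The 1-form
$$\Theta=\operatorname{tr}f\,d(x_1+x_2)+\operatorname{tr}(f_0\,da\,a^{-1})-\frac p2\,d\log\frac{f_{12}}{f_{21}}-e\,p\,dx$$
descends to $M$. Use $V(\pm x)=e-\zeta(\eta)\mp D'/(2D)$ to compute its Lie derivative along $v$ modulo exact forms. The two middle terms contribute $-e\,d(p^2+s)$, and the last contributes $e\,d(p^2)+es\,dD/D$. Their sum is $-\frac12\wp'(\eta)\,d(s/D)$, which is exact. So $d\Theta$ is invariant.

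In the gauge $f_{12}=f_{21}$, the top power of $d\Theta$ is a nonzero multiple of $ef_{12}$. Thus $d\Theta$ is an admissible invariant symplectic form, and Theorem 1 does not extend to $N=2$.

**Normalization of the potential.** Replacing $\zeta$ by the logarithmic derivative of the Jacobi theta function adds a constant to $V$. In (7), this adds a constant to $\zeta(z-\eta)+\zeta(\eta)$, and it changes nothing else in §§4–7. So Theorem 1 also covers the homogeneous limit of the equations in [AH, AHP].

## References

- [AF] G. Arutyunov, S. Frolov, *On Hamiltonian structure of the spin Ruijsenaars–Schneider model*, J. Phys. A 31 (1998) 4203.
- [AH] G. Arutyunov, L. Hardi, *Elliptic spin Ruijsenaars–Schneider integrable models from 5d $\mathcal N=1$ gauge theories*, arXiv:2608.17837.
- [AHP] G. Arutyunov, L. Hardi, D. Polvara, *Elliptic spin Ruijsenaars–Schneider model via the Poisson reduction of the affine Heisenberg double*, arXiv:2611.31405.
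- [AO] G. Arutyunov, E. Olivucci, *Hyperbolic spin Ruijsenaars–Schneider model from Poisson reduction*, arXiv:1906.02619.
- [BH] H. Braden, A. Hone, *Affine Toda solitons and systems of Calogero–Moser type*, Phys. Lett. B 380 (1996) 296.
- [BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. reine angew. Math. 398 (1989) 169.
- [CF] O. Chalykh, M. Fairon, *On the Hamiltonian formulation of the trigonometric spin Ruijsenaars–Schneider system*, Lett. Math. Phys. 110 (2020) 2893.
- [DM] R. Donagi, E. Markman, *Cubics, integrable systems, and Calabi–Yau threefolds*, arXiv:alg-geom/9408004.
- [EV] P. Etingof, A. Varchenko, *Geometry and classification of solutions of the classical dynamical Yang–Baxter equation*, Commun. Math. Phys. 192 (1998) 77.
- [Fe] L. Fehér, *Bi-Hamiltonian structure of a dynamical system introduced by Braden and Hone*, arXiv:1901.03558.
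- [FFM] M. Fairon, L. Fehér, I. Marshall, *Trigonometric real form of the spin RS model of Krichever and Zabrodin*, arXiv:2007.08388.
- [Fl] G. Felder, *Conformal field theory and integrable systems associated to elliptic curves*, arXiv:hep-th/9407154.
- [G] M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. 19 (1984) 125.
- [KBBT] I. Krichever, O. Babelon, E. Billey, M. Talon, *Spin generalization of the Calogero–Moser system and the matrix KP equation*, arXiv:hep-th/9411160.
- [Kr] I. Krichever, *Elliptic solutions to difference non-linear equations and nested Bethe ansatz equations*, arXiv:solv-int/9804016.
- [KZ] I. Krichever, A. Zabrodin, *Spin generalization of the Ruijsenaars–Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra*, Russian Math. Surveys 50 (1995) 1101.
- [Li] L.-C. Li, *Poisson involutions, spin Calogero–Moser systems associated with symmetric Lie subalgebras and the symmetric space spin Ruijsenaars–Schneider models*, Commun. Math. Phys. 265 (2006) 333.
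- [NP] U. Nagel, Y. Pitteloud, *On graded Betti numbers and geometrical properties of projective varieties*, Manuscripta Math. 84 (1994) 291.
- [So] F. Soloviev, *On a Hamiltonian form of an elliptic spin Ruijsenaars–Schneider system*, arXiv:0808.3875; Russian Math. Surveys 64 (2009) 1142.
- [TV] V. Tarasov, A. Varchenko, *Small elliptic quantum group $e_{\tau,\gamma}(\mathfrak{sl}_N)$*, Mosc. Math. J. 1 (2001) 243.
- [Vo] C. Voisin, *Hodge Theory and Complex Algebraic Geometry II*, Cambridge University Press, 2003, Chapters 2–4.
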